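\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\title{Moments, Rounds, and Limits for Locally Private Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study how many users and how many rounds of interaction are needed to learn a linear model under local differential privacy. For one round we determine the exponent. Learning a halfspace with margin $\gamma$ takes $2^{\Theta(1/\sqrt\gamma)}$ users, and fitting a Lipschitz convex linear model to accuracy $\alpha$ takes $2^{\Theta(1/\alpha)}$ users, up to a factor linear in the dimension $d$. The previous lower bounds, due to Dagan and Feldman [STOC 2020], had exponents below $\gamma^{-2/5}$ and $\alpha^{-1/5}$. Our hard instances come from the spectra of two short cycles and one long cycle, which Jin, Musco, Sidford and Singh [COLT 2023] used to limit spectral density estimation.

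We then address Dagan and Feldman's question of whether a small number of rounds suffices. For margin learning it does. For every $K$, we learn with $(d/\gamma)^{O(K)}$ users in $\gamma^{-O(1/K)}$ rounds, up to polylogarithmic factors. Thus polynomially many users allow any positive power of $1/\gamma$ rounds, and quasi-polynomially many allow polylogarithmically many rounds. We prove that no protocol that outputs a halfspace, or minimizes the hinge loss, achieves this trade-off.
\end{abstract}

\section{Introduction}

A basic task in distributed learning is to fit a linear model to i.i.d.\ examples $(x,y)$ held by $n$ different users, where $x$ lies in the unit ball $\BB\subset\R^d$. We consider two standard forms of this task. In \emph{margin learning}, $y\in\{\pm1\}$ and some unit vector $w^*$ satisfies
\begin{equation}\label{eq:margin}
y\ip{w^*}{x}\ge\gamma\quad\text{almost surely}.
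\end{equation}
The goal is a classifier $g$ with error $\P[g(x)\ne y]\le\rho$. In a \emph{convex linear model}, we are given a loss $\varphi(t,y)$ that is convex and $1$-Lipschitz in $t$. The goal is a vector that minimizes $\E\,\varphi(\ip wx,y)$ over $w\in\BB$ up to an additive $\alpha$.

Under $\e$-local differential privacy (LDP), users randomize everything they send to the server \cite{KLNRS11}. Both tasks can be solved with polynomially many users, by running the Perceptron or gradient descent on noisy averages \cite{BFKV98,DJW13}. These methods contact the users once per iteration. Rounds of communication are slow, so it is natural to ask how many are needed.

\subsection{Interaction in Locally Private Learning}

Smith, Thakurta and Upadhyay \cite{STU17} asked whether one round is enough for convex optimization. Daniely and Feldman \cite{DanF19} asked the same for margin learning. Dagan and Feldman \cite{DF20} answered both questions negatively. They showed that one round requires $\exp(\Omega(\gamma^{-c}))$ users for margin learning, for every $c<2/5$. For linear models, even smooth ones, they showed that it requires $\exp(\Omega(\alpha^{-0.19}))$ users. In the other direction, Wang, Gaboardi, Smith and Xu \cite{WGSX20} fit Lipschitz convex linear models in one round with $d\,(1/\alpha)^{O(1/\alpha^3)}$ users, for constant $\e$. This leaves a large gap in the exponent.

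\begin{question}\label{q:one}
How many users are needed for margin learning and for convex linear models in one round?
\end{question}

With interaction, the Perceptron takes $O(1/\gamma^2)$ rounds. Accelerated first- and second-order methods lower the exponent \cite{LS13,CJJ20}, but it remains a fixed positive constant. The following is the open problem posed in \cite{DF20}.

\begin{question}\label{q:few}
Can linear classification and convex optimization be solved in a small number of rounds?
\end{question}

Both questions are tied to moments. In one round, a server can estimate $\E\ip wx^j$ for all $w$ simultaneously. A degree-$\ell$ polynomial that is bounded on $[-1,1]$ may have coefficients of size $2^{\Omega(\ell)}$, so using $\ell$ moments calls for exponential accuracy. The same difficulty arises in spectrum estimation \cite{KV17}, where Jin, Musco, Sidford and Singh \cite{JMSS23} proved that it is unavoidable. Their idea has two parts. First, two cycles of length $\ell$ and one cycle of length $2\ell$ have different spectra but the same moments of degree below $\ell$. Second, resetting the random walk with probability $1/2$ halves the nontrivial eigenvalues, which makes all higher moments exponentially close as well.

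\subsection{Our Contributions}

We use this idea to answer Question~\ref{q:one}. Throughout, $\kappa=(e^\e-1)/(e^\e+1)$, and protocols must succeed with probability $3/4$ on every admissible distribution.

\begin{theorem}\label{thm:margin}
Let $\gamma\le10^{-4}$ and $d\ge\gamma^{-5/2}$. Every one-round $\e$-LDP protocol for margin learning with error $1/4$ has $ne^\e\ge\frac1{16}2^{1/(22\sqrt\gamma)}$. Conversely, for every $d$ and all $\gamma,\rho\le1/4$, one round with $d\kappa^{-2}2^{O(\log(1/\rho)/\sqrt\gamma)}$ users achieves error $\rho$.
\end{theorem}

\begin{theorem}\label{thm:glm}
Let $\alpha\le10^{-4}$ and $d\ge\alpha^{-2}$. Every one-round $\e$-LDP protocol that minimizes the absolute loss $|\ip wx-y|$, $y\in\{0,1\}$, to accuracy $\alpha$ has $ne^\e\ge\frac18 2^{1/(225\alpha)}$. Conversely, for every $d$, every $\alpha\le1/2$ and every $1$-Lipschitz loss, one round with $d\kappa^{-2}2^{O(1/\alpha)}$ users achieves accuracy $\alpha$.
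\end{theorem}

Both lower bounds come from one pair of distributions. The pair in \cite{JMSS23} is separated by an oscillating Lipschitz function, which a linear model cannot express. We reweight the eigenvalues of the cycles by the resolvent at a point just outside the spectrum. This preserves the matching moments and moves most of the mass to the spectral edge, where a threshold or an absolute value separates the pair.

The hard instance also shows what an algorithm has to do. In it, a small set of examples with margin much larger than $\gamma$ dominates the moments and hides the remaining examples. Our next result repeatedly finds such examples, classifies them, and removes them.

\begin{theorem}\label{thm:alg}
For all $\gamma,\rho\le1/2$ and every integer $K\ge1$, there is an $\e$-LDP protocol for margin learning with error $\rho$ that uses
\[
O\!\left(K^3\,\gamma^{-5/(2K)}\log\tfrac1\gamma\,\log(2d)\,\log\tfrac1\rho\right)\text{ rounds}\qquad\text{and}\qquad (d/\gamma)^{O(K)}\rho^{-3}\kappa^{-2}\text{ users}.
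\]
Each user sends a single bit.
\end{theorem}

For any fixed $c>0$, Theorem~\ref{thm:alg} gives $\gamma^{-c}$ rounds, up to logarithms, with polynomially many users. For $K\approx\log(1/\gamma)/\log\log(1/\gamma)$ it gives polylogarithmically many rounds. This is a positive answer to Question~\ref{q:few} for margin learning. The classifier is a majority of decision lists and not a halfspace. Our last result shows that halfspaces cannot be found as quickly.

\begin{theorem}\label{thm:proper}
There is a constant $c>0$ such that the following holds for all large $N$ and $2\le K\le c\log N/\log\log N$. Let $d=N$ and $\gamma=1/N$. Every $\e$-LDP protocol with $ne^\e\le N^K$ that, under \eqref{eq:margin}, finds $w$ with $\P[y\ip wx\le0]\le1/N$ uses at least $N^{c/\log K}$ rounds. The same holds for minimizing the hinge loss $\max(0,\gamma-y\ip wx)$ to accuracy $N^{-2}$.
\end{theorem}

Take $K$ at the top of this range and $\e$ constant. With the same number of users and the same error, an arbitrary classifier can be learned in $\mathrm{polylog}(N)$ rounds, while a halfspace needs $N^{\Omega(1/\log\log N)}$ rounds. So the two parts of Question~\ref{q:few} have different answers, already for linear models.

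\subsection{Open Problems and Outlook}

We do not obtain polylogarithmically many rounds and polynomially many users at the same time. Whether this is possible for margin learning remains open. We also do not know whether Theorem~\ref{thm:proper} holds for constant error, or with an exponent independent of $K$.

Our one-round protocols search over a net and are not computationally efficient. In contrast, the protocol of Theorem~\ref{thm:alg} needs only products, inverse square roots and exponentials of $(d+1)^K$-dimensional matrices. It may therefore be useful for the parallel learning problem studied by Long and Servedio \cite{LS13}. We have not analyzed its bit complexity.

\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes the models and proves two indistinguishability lemmas. Section~\ref{sec:one} proves the lower bounds in Theorems~\ref{thm:margin} and~\ref{thm:glm}. Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}, and Section~\ref{sec:proper} proves Theorem~\ref{thm:proper}. The one-round upper bounds are in Appendix~\ref{app:upper}.

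\section{Preliminaries}\label{sec:prelim}

\paragraph{General notation.} We write $\cD(h)$ for the expectation of $h$ under $\cD$, and $m_j(P)$ for the $j$th moment of a distribution $P$ on $\R$. The Chebyshev polynomial $T_\ell$ satisfies $T_\ell(\cos\theta)=\cos\ell\theta$ and $T_\ell(\cosh\theta)=\cosh\ell\theta$. For symmetric matrices, $\|\cdot\|$ is the operator norm and $\preceq$ is the semidefinite order.

\paragraph{Access models.} In each round of a protocol, every user may send a message from a countable set. The message depends on the user's example, private and public coins, and the transcript of earlier rounds. The protocol is $\e$-LDP if, for each value of the public coins, the transcript is $\e$-differentially private. Equivalently, the likelihood of one user's messages in any prefix of the transcript changes by a factor of at most $e^\e$ when that user's example changes. Users may speak in many rounds.

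A \emph{statistical query} \cite{Kea98} with tolerance $\tau$ returns $\cD(h)\pm\tau$ for a function $h$ with values in $[-1,1]$. A user holding $z$ can privately send a sign with mean $\kappa h(z)$. By Hoeffding's inequality, $Q\ge2$ queries can thus be answered with probability $3/4$ using $O(\log Q/(\kappa\tau)^2)$ fresh users each. Queries that are asked together share a round \cite{KLNRS11}.

The next lemma goes in the opposite direction. Its proof follows the simulation arguments of \cite{KLNRS11,JMNR19}.

\begin{lemma}\label{lem:sim}
Let $v=(v_1,\dots,v_r)$ have independent coordinates, and let $R\le r$. Let $\cD_v,\cD_v^1,\dots,\cD_v^R$ be distributions on a finite set, where $\cD_v^i$ depends only on $v_1,\dots,v_i$. Suppose that for each $i\le R$, each value of $v_1,\dots,v_{i-1}$, and each fixed $h$ with values in $[0,1]$,
\[
\E_{v_i,\dots,v_r}|\cD_v(h)-\cD_v^i(h)|\le\tau .
\]
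Then the transcript of an $R$-round $\e$-LDP protocol on $\cD_v$ is within expected total variation distance $nRe^\e\tau$ of a distribution $\Pi_v$ that depends only on $v_1,\dots,v_R$. If $R=1$, then $\Pi_v$ is the transcript on $\cD_v^1$.
\end{lemma}

\begin{proof}
Fix the public coins and a history of $i-1$ rounds. For a given user, let $h(z)$ be the likelihood of that user's past messages. Let $h_a(z)$ be the likelihood of those messages followed by $a$, so that $\sum_ah_a=h$. Given the history, the users are independent, and this user sends $a$ with probability $\cD_v(h_a)/\cD_v(h)$. Define $\Pi_v$ by using $\cD_v^i$ in place of $\cD_v$ in this formula in round $i$.

Let $z_0$ minimize $h$. Privacy gives $h(z_0)>0$ on every history that $\Pi_v$ can produce. Put $\Delta=\cD_v-\cD_v^i$. The two laws of the next message are at distance at most
\[
\frac{\sum_a|\Delta(h_a)|+|\Delta(h)|}{2\,\cD_v(h)}\le\frac{\sum_a|\Delta(h_a)|}{h(z_0)} .
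\]
Under $\Pi_v$, the history depends only on $v_1,\dots,v_{i-1}$. Conditioning on these values and the history, we get $\E|\Delta(h_a)|\le\tau\max h_a\le\tau e^\e h_a(z_0)$. So the expected distance is at most $e^\e\tau$. Summing over users and rounds proves the lemma.
\end{proof}

\paragraph{Moments on the cube.} Let $P$ be a distribution on $[-1,1]$ and $u\in\{\pm1\}^m$. To sample $z\sim P_u$, draw $b\sim P$ and then draw independent signs $z_i$ with means $bu_i$. In other words, $z_i$ copies $\pm u_i$ with probability $|b|$ and is otherwise reset to a uniform sign. This lift is the one used in \cite{DF20}.

\begin{lemma}\label{lem:fourier}
For uniform $u$ and any $h:\{\pm1\}^m\to[0,1]$, we have $\E_u|P_u(h)-Q_u(h)|\le\sup_j|m_j(P)-m_j(Q)|$.
\end{lemma}

\begin{proof}
We have $P_u(h)=\sum_S\hat h(S)\,m_{|S|}(P)\prod_{i\in S}u_i$. By Parseval's identity, the second moment of the difference is $\sum_S\hat h(S)^2(m_{|S|}(P)-m_{|S|}(Q))^2$, and $\sum_S\hat h(S)^2\le1$.
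\end{proof}

\paragraph{Cycle spectra.} For $\ell\ge3$, the normalized adjacency matrix of the $2\ell$-cycle has eigenvalues $x_k=\cos(\pi k/\ell)$, $0\le k<2\ell$. Those with $k$ even are the eigenvalues of the $\ell$-cycle. Comparing return probabilities on two short cycles and on one long cycle, as in \cite{JMSS23}, gives
\begin{equation}\label{eq:cycle}
\sum_{k=0}^{2\ell-1}(-1)^kx_k^j=2\ell\cdot\P\big[\text{a sum of $j$ uniform signs is congruent to $\ell$ modulo $2\ell$}\big].
\end{equation}
This is zero for $j<\ell$, positive for $j=\ell$, and never negative.

\section{Limits on One-Round Methods}\label{sec:one}

We first construct the reweighted pair, and then embed it in the two learning problems.

\begin{lemma}\label{lem:pair}
Let $\ell\ge3$ and $\xi=1+1/(16\ell^2)$. There are finitely supported distributions $P^*$ on $[-1,1]$ and $Q^*$ on $[-1,1]\cup\{\xi\}$ such that:
\begin{enumerate}
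\item $m_j(P^*)=m_j(Q^*)$ for all $j\le\ell$;
\item $P^*(\{1\})\ge15/16$ and $Q^*(\{\xi\})\ge15/16$;
\item $\E_{x\sim P^*}\sqrt{\xi-x}-\E_{x\sim Q^*}\sqrt{\xi-x}\ge1/(9\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=\sum_k(-1)^k/(\xi-x_k)$. Expanding in powers of $1/\xi$ and using \eqref{eq:cycle} shows that $S>0$. Put $a_k=(-1)^k/(S(\xi-x_k))$. If $f$ is a polynomial of degree at most $\ell$, then $(f(\xi)-f(x))/(\xi-x)$ has degree below $\ell$. So \eqref{eq:cycle} gives
\begin{equation}\label{eq:extrap}
f(\xi)=\sum_ka_kf(x_k).
\end{equation}
We apply this three times. The choice $f=1$ gives $\sum_ka_k=1$. The choice $f=\prod_{k=1}^\ell(x-x_k)$ gives $a_0=f(\xi)/f(1)\ge1$. The choice $f=T_\ell$ gives
\[
\sum_k|a_k|=T_\ell(\xi)\le\cosh\big(\ell\sqrt{2(\xi-1)}\big)\le9/8 .
\]
Hence $Z=\sum_{k\text{ even}}a_k=1+\sum_{k\text{ odd}}|a_k|$ is at most $17/16$. Let $P^*$ put mass $a_k/Z$ on $x_k$ for each even $k$. Let $Q^*$ put mass $|a_k|/Z$ on $x_k$ for each odd $k$, and mass $1/Z$ on $\xi$. The first claim is \eqref{eq:extrap}, and the second is immediate.

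For the third, let $t_k=(\xi-x_k)^{-1/2}$. The difference of expectations equals $(ZS)^{-1}\sum_k(-1)^kt_k$. Since $t_k=t_{2\ell-k}$ and $t_0>t_1>\dots>t_\ell$, the alternating sum is at least $t_0-2t_1$. Here $t_0=4\ell$, and $t_1\le\ell$ because $1-\cos(\pi/\ell)\ge2/\ell^2$. Finally, $1/S=a_0(\xi-1)\ge1/(16\ell^2)$. So the difference is at least $\frac{16}{17}\cdot\frac{2\ell}{16\ell^2}\ge\frac1{9\ell}$.
\end{proof}

In both embeddings we map this pair into $[-1/2,1/2]$. This plays the role of the reset in \cite{JMSS23}: it damps every moment that the cycles do not match. The coordinates are split into two halves, and the two instances differ in which half receives which distribution. This way of swapping halves is due to \cite{DF20}. Unused coordinates are set to zero.

\begin{definition}\label{def:margin}
Let $\ell=\lfloor1/(22\sqrt\gamma)\rfloor$, $\beta=1/(160\ell^2)$ and $m=\lceil\ell/\gamma^2\rceil$. Let $P,Q$ be the images of $P^*,Q^*$ under $x\mapsto\beta+(1-x)/5$. Fix $u=(u_1,u_2)$ with $u_1,u_2\in\{\pm1\}^m$. In instance $i\in\{1,2\}$, draw $z=(z_1,z_2)$ with independent halves. The half $z_i$ is drawn from $P_{u_i}$ conditioned on $\ip{u_i}{z_i}\ge\beta m/2$, and the other half is drawn from $Q_{u_{3-i}}$. The example is $(yz/\sqrt{2m},\,y)$ for a uniform sign $y$.
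\end{definition}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:margin}]
The hypotheses give $\ell\ge4$, $\beta\ge3\gamma$ and $2m\le d$. In instance $i$, the unit vector that equals $u_i/\sqrt m$ on half $i$ has margin at least $\beta/(2\sqrt2)\ge\gamma$. Since $P$ is supported on $[\beta,1/2]$, Hoeffding's inequality shows that the conditioning removes mass at most $e^{-\beta^2m/8}\le2^{-\ell}$.

The map in Definition~\ref{def:margin} sends $1$ to $\beta$ and $\xi$ to $-\beta$. Consider the idealized instance in which half $i$ has bias exactly $\beta$, the other half has bias exactly $-\beta$, and there is no conditioning. Instance $i$ is within distance $2/16+2^{-\ell}\le3/16$ of it. The two idealized instances differ only by flipping the label. So the errors of any classifier on the two actual instances sum to at least $5/8$, and no classifier has error at most $1/4$ on both. A successful protocol therefore has transcripts at distance at least $1/2$, for every $u$.

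On the other hand, $P$ and $Q$ agree in their first $\ell$ moments and are supported on $[-1/2,1/2]$. All their moments are thus within $2^{-\ell}$. Apply Lemma~\ref{lem:fourier} once to each half, and account for the two conditionings. For uniform $u$, the expectations of a fixed $h$ with values in $[0,1]$ differ between the instances by at most $4\cdot2^{-\ell}$ on average. Lemma~\ref{lem:sim} with $r=R=1$ and $v_1=u$ gives $4ne^\e2^{-\ell}\ge1/2$.
\end{proof}

\begin{definition}\label{def:glm}
Let $\ell=\lfloor1/(450\alpha)\rfloor$ and $m=(108\ell)^2$. Let $P,Q$ be the laws of $b=\pm\frac13\sqrt{\xi-x}$, where the sign is uniform and $x$ is drawn from $P^*,Q^*$ respectively. Let $\theta=(\E_P|b|+\E_Q|b|)/2$. In instance $i$, choose a uniform half $j\in\{1,2\}$ and a uniform label $y\in\{0,1\}$. The vector $x$ is supported on half $j$. If $y=1$, it equals $\theta u_j/\sqrt m$. If $y=0$, it equals $z/\sqrt m$, where $z\sim Q_{u_j}$ if $j=i$ and $z\sim P_{u_j}$ otherwise.
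\end{definition}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:glm}]
We have $\ell\ge3$ and $2m\le d$. By Lemma~\ref{lem:pair}, $\Delta=\E_P|b|-\E_Q|b|\ge1/(27\ell)$. For $w\in\BB$ with halves $w_1,w_2$, put $c_j=\ip{w_j}{u_j}/\sqrt m$. The expected loss in instance $i$ is
\[
F_i(w)=\frac12+\frac14\sum_{j=1}^2\left(\frac{\E|\ip{w_j}z|}{\sqrt m}-\theta c_j\right).
\]
Given $b$, Jensen's inequality bounds $\E|\ip{w_j}z|/\sqrt m$ below by $|b||c_j|$. Hence
\[
F_i(w)\ge\frac12+\frac\Delta8\big(|c_{3-i}|-|c_i|\big).
\]
So every $w$ has $F_i(w)\ge1/2$ for some $i$. For the vector that equals $u_i/\sqrt m$ on half $i$, a variance bound gives
\[
F_i\le\frac12+\frac14\Big(\E_Q|b|+\frac1{\sqrt m}-\theta\Big)\le\frac12-\frac\Delta{16}<\frac12-\alpha .
\]
No output is therefore $\alpha$-accurate for both instances.

The distributions $P,Q$ are symmetric, are supported on $[-1/2,1/2]$, and agree in their first $2\ell+1$ moments. So all their moments are within $4^{-\ell}$. The instances differ only in the components with $y=0$. Lemmas~\ref{lem:fourier} and~\ref{lem:sim} give $ne^\e4^{-\ell}\ge1/2$.
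\end{proof}

\section{Margin Learning in Few Rounds}\label{sec:alg}

Let $\mu$ be the law of $z=yx$, and write $t=\ip{w^*}z\in[\gamma,1]$. If $g$ is an odd function with values in $\{\pm1\}$, then $yg(x)=g(z)$. We first find such a $g$ with $\mu(g)=\Omega(\gamma^{1/(2K)})$, and then apply boosting.

The weak learner maintains a symmetric set $U=-U$ of undecided points. The moments of $t$ on $U$ always supply a polynomial $q$ for which $q(z)^2$ is noticeably larger than $q(-z)^2$ on average. We do not know $q$, so we remove a fraction of the mass of \emph{every} such polynomial. We do this with matrix multiplicative weights \cite{AK07}, in the spirit of parallel solvers for positive semidefinite programs \cite{JY11}. The strategy of classifying one region and recursing on the rest goes back to \cite{BFKV98}.

Let $\phi(z)=2^{-K/2}(1,z)^{\otimes K}\in\R^D$, where $D=(d+1)^K$. Then $\|\phi(z)\|\le1$. For a symmetric set $A$, define
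\[
M(A)=\tfrac12\E\,\one_A\big[\phi(z)\phi(z)^\top+\phi(-z)\phi(-z)^\top\big],\qquad
B(A)=\tfrac12\E\,\one_A\big[\phi(z)\phi(z)^\top-\phi(-z)\phi(-z)^\top\big].
\]
Both are additive in $A$, and $-M(A)\preceq B(A)\preceq M(A)$. We use the parameters
\[
\delta=\gamma^{1/(2K)},\quad\eta=\frac\delta{64},\quad\lambda=\frac{\gamma^{2K}}{2^{K+5}},\quad\beta=\frac{\ln D}\eta,\quad S=\Big\lceil\frac{\ln D+2\beta}\eta\Big\rceil,\quad\zeta=\frac\eta{2S+1}.
\]
Let $u_j=\eta(1+\eta)^j$ for $0\le j<J$, where $J$ is least with $\eta(1+\eta)^J>1/\lambda$. All queries have tolerance $\tau=\zeta\lambda/(4DJ)$. Entrywise queries then give symmetric estimates $\widehat M(A)$ and $\widehat B(A)$ with error at most $\zeta\lambda$ in operator norm.

\begin{definition}[Weak learner]\label{def:weak}
Start with $U=\BB\setminus\{0\}$. Each visit to Step 1 begins a new \emph{phase}.
\begin{enumerate}
\item Estimate $\mu(U)$, $M(U)$ and $B(U)$. If the estimate of $\mu(U)$ is at most $3/8$, go to Step 4. Otherwise set $U_0=U$, $H=\widehat M(U_0)+2\lambda I$ and $X=H^{-1/2}\widehat B(U_0)H^{-1/2}$.
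\item Let $Y=e^{\beta X}/\tr e^{\beta X}$. If $\tr(YX)\le9\eta$, go to Step 1. Otherwise define
\[
P(z)=\phi(z)^\top H^{-1/2}YH^{-1/2}\phi(z),\qquad G(z)=\tfrac12\big(P(z)-P(-z)\big),
\]
and the bands $A_j=\{z\in U:u_j\le|G(z)|<(1+\eta)u_j\}$. For every $j<J$, query $\frac12\one_{A_j}(\sign G-2\eta)$, and call $A_j$ \emph{good} if the answer is at least $\tau$. Let $A$ be the union of the good bands. Set $g=\sign G$ on $A$, and remove $A$ from $U$.
\item Estimate $M(A)$. Set $Z=(H^{-1/2}\widehat M(A)H^{-1/2}+\zeta I)/(1+2\zeta)$, replace $X$ by $X-Z$, and go to Step 2.
\item Let $g_0(z)$ be the sign of the first nonzero coordinate of $z$. Query $\one_Ug_0$. On $U$, set $g=g_0$ if the answer is nonnegative and $g=-g_0$ otherwise. Return $g$.
\end{enumerate}
\end{definition}

Since $G$ is odd, the bands are symmetric and $g$ is odd. We first show that a phase is short.

\begin{lemma}\label{lem:phase}
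A phase makes at most $S$ removals. When it returns to Step 1,
\begin{equation}\label{eq:cover}
B(U_0)-M(U_0\setminus U)\preceq\tfrac\delta3H .
\end{equation}
\end{lemma}

\begin{proof}
Write $\widetilde M(A)=H^{-1/2}M(A)H^{-1/2}$, and define $\widetilde B(A)$ in the same way. We have
\begin{equation}\label{eq:H}
M(U_0)+\lambda I\preceq H\preceq M(U_0)+3\lambda I .
\end{equation}
So $0\preceq\widetilde M(A)\preceq I$ for $A\subseteq U_0$, and each normalized estimate has error at most $\zeta$. It follows that $0\preceq Z\preceq I$ and $\|Z-\widetilde M(A)\|\le2\zeta$. After $s\le S$ removals,
\begin{equation}\label{eq:inv}
\big\|X-\widetilde B(U_0)+\widetilde M(U_0\setminus U)\big\|\le(2s+1)\zeta\le\eta .
\end{equation}

Consider one of the first $S$ removals, and let $U$ be the undecided set just before it. Since $\widetilde B(U)\succeq\widetilde B(U_0)-\widetilde M(U_0\setminus U)$, the test in Step 2 and \eqref{eq:inv} give
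\[
\E\,\one_UG=\tr(Y\widetilde B(U))\ge8\eta .
\]
Let $F(z)=\frac12(P(z)+P(-z))$. Then $|G|\le F\le1/\lambda$, and $\E\,\one_UF=\tr(Y\widetilde M(U))\le1$. Put $p_j=\mu(A_j)$ and $e_j=\E\,\one_{A_j}\sign G$, so that $\sum_ju_jp_j\le1$. Outside the bands $|G|<\eta$, and on $A_j$ we have $G\le u_j\sign G+\eta u_j$. Therefore $\sum_ju_je_j\ge6\eta$.

A band that is not good has $e_j\le2\eta p_j+4\tau$. Such bands contribute at most $2\eta+4\tau J/\lambda\le3\eta$ to this sum. Hence
\[
\tr(Y\widetilde M(A))=\E\,\one_AF\ge\sum_{j\text{ good}}u_jp_j\ge\sum_{j\text{ good}}u_je_j\ge3\eta ,
\]
and so $\tr(YZ)\ge2\eta$. Since $\beta\ge1$ and $0\preceq Z\preceq I$, convexity gives $e^{-\beta Z}\preceq I-Z/2$. By the Golden--Thompson inequality $\tr e^{V+W}\le\tr(e^Ve^W)$,
\[
\tr e^{\beta(X-Z)}\le\tr\big(e^{\beta X}(I-Z/2)\big)\le(1-\eta)\tr e^{\beta X}.
\]
Initially $\|X\|\le2$, so $\tr e^{\beta X}\le De^{2\beta}$. After $S$ removals this trace would be below $1$. Then $X$ would be negative definite, and the phase would end.

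Finally, $Y$ has entropy at most $\ln D$, so $\beta\lambda_{\max}(X)\le\ln\tr e^{\beta X}\le\beta\tr(YX)+\ln D$. At the end of the phase we thus have $\lambda_{\max}(X)\le10\eta$. Together with \eqref{eq:inv} and $11\eta\le\delta/3$, this gives \eqref{eq:cover}.
\end{proof}

Next we show that there are few phases. This is where the margin is used.

\begin{lemma}\label{lem:weak}
The weak learner uses $O(K^3\delta^{-3}\log(1/\gamma)\log(2d))$ rounds of queries and returns $g$ with $\mu(g)\ge\eta/2$.
\end{lemma}

\begin{proof}
Consider a phase that does not go to Step 4, so that $\mu(U_0)\ge1/4$. Let $m_j=\E\,\one_{U_0}t^j$. By Cauchy--Schwarz, the ratios $r_j=m_{j+1}/m_j\in[\gamma,1]$ are nondecreasing. Hence $\prod_{p=0}^{K-1}r_{2p}/r_{2p+1}\ge r_0/r_{2K-1}\ge\gamma$. So some $p<K$ satisfies
\[
m_{2p+1}^2\ge\delta^2m_{2p}\,m_{2p+2}.
\]
Let $a=\sqrt{m_{2p+2}/m_{2p}}\le1$ and
\[
c=2^{K/2}\,(1,0)^{\otimes(K-p-1)}\otimes(0,w^*)^{\otimes p}\otimes(a,w^*).
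\]
Then $\ip c{\phi(z)}=t^p(a+t)$ and $\|c\|^2\le2^{K+1}$. For symmetric $A$,
\[
c^\top M(A)c=\E\,\one_A\big(a^2t^{2p}+t^{2p+2}\big),\qquad c^\top B(A)c=2a\,\E\,\one_At^{2p+1}.
\]
In particular, $c^\top M(U_0)c=2m_{2p+2}$ and $c^\top B(U_0)c\ge2\delta m_{2p+2}$. Also $3\lambda\|c\|^2\le\gamma^{2K}/4\le m_{2p+2}$, so \eqref{eq:H} gives $c^\top Hc\le3m_{2p+2}$. By \eqref{eq:cover},
\[
\E\,\one_{U_0\setminus U}\big(a^2t^{2p}+t^{2p+2}\big)\ge\delta m_{2p+2}=\tfrac\delta2\big(a^2m_{2p}+m_{2p+2}\big).
\]
So the phase reduces $m_{2p}$ or $m_{2p+2}$ by a factor of at least $1-\delta/2$. No moment ever increases.

The potential $\sum_{j=0}^K\ln m_{2j}$ is initially at most $0$ and drops by at least $\delta/2$ per phase. It is at least $-(K+1)\ln(4\gamma^{-2K})$ while $\mu(U)\ge1/4$. There are therefore $O(K^2\delta^{-1}\log(1/\gamma))$ phases. Each takes at most $2S+2=O(K\delta^{-2}\log(2d))$ rounds.

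The good bands are disjoint, and each has $e_j\ge2\eta p_j$. When Step 4 is reached, they have total mass at least $1/2$. The set $U$ contributes at least $-\tau$ to $\mu(g)$. Hence $\mu(g)\ge\eta-\tau\ge\eta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We use Freund's boosting by majority \cite{Fre95}, which was adapted to statistical queries in \cite{AD98}. Let $\theta=\eta/2$. Choose an odd $L=O(\theta^{-2}\log(1/\rho))$ with $e^{-\theta^2L/2}\le\rho/2$. Let $\Phi_s(v)$ be the probability that $v$ plus a sum of $L-s$ independent signs of mean $\theta$ is at most $0$. Then $\Phi_0(0)\le\rho/2$.

Given $g_1,\dots,g_s$, put $V_s=g_1+\dots+g_s$ and $\omega=\Phi_{s+1}(V_s-1)-\Phi_{s+1}(V_s+1)\in[0,1]$. For any choice of $g_{s+1}$ with values in $\{\pm1\}$,
\[
\Phi_{s+1}(V_{s+1})-\Phi_s(V_s)=-\tfrac12\,\omega\,(g_{s+1}-\theta).
\]
Estimate $\mu(\omega)$ to within $\rho/(6L)$. If the estimate is at most $\rho/(3L)$, take $g_{s+1}=g_0$. Then $\E\,\Phi$ grows by at most $\rho/(2L)$. Otherwise, run the weak learner on the distribution with density $\omega/\mu(\omega)$ relative to $\mu$. This distribution still has margin $\gamma$, so $\E\,\Phi$ does not grow. Each of its queries is a ratio of two queries to $\mu$ with tolerance $\Omega(\tau\rho/L)$. In the end $\P[V_L(z)\le0]=\E\,\Phi_L(V_L)\le\rho$, and we output $x\mapsto\sign V_L(x)$.

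The number of rounds is $O(L)$ times that in Lemma~\ref{lem:weak}, which is the stated bound. There are $(d/\gamma)^{O(K)}\log(1/\rho)$ queries, and $1/\tau\le(d/\gamma)^{O(K)}$. Answering them as in Section~\ref{sec:prelim} gives the stated number of users. If an inaccurate answer would cause these budgets to be exceeded, the protocol stops.
\end{proof}

\section{Limits on Finding a Halfspace}\label{sec:proper}

We build a chain of secrets $v_1,\dots,v_r$ in which each round reveals only the next secret. Such chains are standard for parallel optimization \cite{Nem94} and for private pointer chasing \cite{JMR20}. Each link again uses an even/odd pair with matching moments. For odd $\ell$, the long cycle has the extreme eigenvalue $-1$ and the short cycles do not. Here the same role is played by the two parity classes of a cube, only one of which contains the all-minus point. To stop a learner from escaping the chain through a fractional solution, we add the line tests used to self-correct polynomials \cite{BF90}.

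Fix $t\ge1$, $k=2^t$, and a prime $q\ge40kt$ with $2^k\le q^t$. Put $r=\lfloor q/(20kt)\rfloor$ and $\sigma=q^{-t-3}$. A \emph{secret} is a multilinear polynomial $v$ on $\F_q^t$. It is specified by its values on $\{0,1\}^t$, so there are $q^k$ secrets.

A \emph{block} consists of real variables $s(p,a)$, $J(x,p,a,b)$ and $f(x,e,P)$. Here $x\in\{0,1\}^t$, $p,e\in\F_q^t$, $a,b\in\F_q$, and $P$ is a univariate polynomial of degree at most $t$. The \emph{block constraints} say that all variables are nonnegative and that
\begin{gather}
\sum_as(p,a)=1,\qquad\sum_Pf(x,e,P)=1,\qquad\sum_bJ(x,p,a,b)=s(p,a),\label{eq:c1}\\
J(x,x+\lambda e,a,b)=\sum_{P:\,P(0)=b,\ P(\lambda)=a}f(x,e,P)\qquad\text{for all }\lambda\ne0.\label{eq:c2}
\end{gather}
Each secret $v$ gives a $0/1$ solution. In it, $s$ indicates that $v(p)=a$, $J$ indicates that also $v(x)=b$, and $f$ indicates that $P$ is the restriction $\lambda\mapsto v(x+\lambda e)$.

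\begin{definition}\label{def:chain}
The vector $w$ consists of a coordinate $w_0$ and $r$ blocks $(s_j,J_j,f_j)$. An inequality $\Lambda(w)\ge0$, with constants multiplied by $w_0$, is represented by the vector $z$ with $\ip wz=\Lambda(w)+\sigma w_0$. Its example is $(yz/\|z\|,y)$ for a uniform sign $y$. An equality counts as two inequalities. Given secrets $v_1,\dots,v_r$, the distribution $\cD_v$ is an equal mixture of two parts.
\begin{itemize}
\item A uniformly random \emph{fixed constraint}. These are the block constraints of all blocks, together with $s_1(p,v_1(p))\ge1$ for all $p$.
\item A \emph{link}. Choose uniformly $j<r$, points $p,p'$, values $a,a'$, and a function $g:\{0,1\}^t\times\F_q\to\{\pm1\}$. If $a=v_j(p)$ and $a'\ne v_{j+1}(p')$, draw $g$ conditioned on $\chi_{v_j}(g):=\prod_xg(x,v_j(x))=-1$. The inequality is
\begin{equation}\label{eq:link}
(k-2)\,s_j(p,a)+\sum_{x,b}g(x,b)\,J_j(x,p,a,b)+2\,s_{j+1}(p',a')\ge0 .
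\end{equation}
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:chain}
There are an absolute constant $C$ and a number $N_0\le q^{Ct}$, independent of the secrets, with the following properties. The distribution $\cD_v$ has dimension at most $N_0$ and margin at least $1/N_0$. For fixed $w$ and $v_1,\dots,v_{r-1}$, the probability over uniform $v_r$ that $w$ has error at most $1/N_0$ is at most $1/4$.
\end{lemma}

\begin{proof}
Let $w_0=1$, and let block $j$ be the solution given by $v_j$. This satisfies the fixed constraints. It satisfies \eqref{eq:link} trivially if $a\ne v_j(p)$. If $a=v_j(p)$, the left side is
\[
k-2+\sum_xg(x,v_j(x))+2\cdot\one[a'=v_{j+1}(p')].
\]
This is negative only if $a'\ne v_{j+1}(p')$ and all $k$ signs are $-1$. Since $k$ is even, the conditioning excludes that case. So $\ip wz\ge\sigma$ always. The dimension, the number of fixed constraints, $\|w\|$ and $\|z\|$ are all at most $q^{O(t)}$. Hence the margin is at least $q^{-O(t)}$.

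Let $E(j,p,p')$ be the event that we draw link $j$ with points $p,p'$, values $a=v_j(p)$ and $a'=v_{j+1}(p')$, and $g(x,v_j(x))=-1$ for all $x$. Its probability is at least $q^{-2t-2}2^{-k}/(2r)\ge q^{-O(t)}$. Choose $N_0$ so that this probability, and that of each fixed constraint, also exceeds $1/N_0$.

Now let $w$ have error at most $1/N_0$. Then $\ip wz>0$ for every fixed constraint, and for some example in every event $E(j,p,p')$. Adding the two halves of an equality gives $w_0>0$, so we rescale to $w_0=1$. Every fixed constraint then holds up to an additive $\sigma$. In particular, $\sum_P|f_j(x,e,P)|\le2$ and $\sum_a|s_j(p,a)|\le2$. Put
\[
\bar s_j=\E_p\,s_j(p,v_j(p)),\qquad\Delta_j(x,p)=\sum_{b\ne v_j(x)}|J_j(x,p,v_j(p),b)| .
\]
A uniform $p$ can be generated as $x+\lambda e$, with $e$ uniform and $\lambda$ uniform and nonzero. A polynomial with $P(0)\ne v_j(x)$ agrees with $v_j(x+\lambda e)$ for at most $t$ values of $\lambda$. So \eqref{eq:c2} gives
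\[
\E_p\,\Delta_j(x,p)\le q\sigma+\frac{2t}{q-1}\le\frac{4t}q .
\]
By \eqref{eq:c1}, $J_j(x,p,v_j(p),v_j(x))\ge s_j(p,v_j(p))-\sigma-\Delta_j(x,p)$. Substituting this into the satisfied example in $E(j,p,p')$ yields
\[
0<(k+1)\sigma-2s_j(p,v_j(p))+2s_{j+1}(p',v_{j+1}(p'))+2\sum_x\Delta_j(x,p).
\]
Averaging over $p$ and $p'$ gives $\bar s_{j+1}\ge\bar s_j-5kt/q$. Since $\bar s_1\ge1-\sigma$, we conclude that $\bar s_r\ge1/2$.

The fixed constraints do not involve $v_r$, and $v_r(p)$ is uniform for every $p$. So if a fixed $w$ satisfies them, then $\E_{v_r}|\bar s_r|\le2/q$. By Markov's inequality, $\bar s_r\ge1/2$ has probability at most $4/q\le1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
Choose the secrets independently and uniformly. Let $\cD_v^i$ be $\cD_v$ with the conditioning dropped in all links $j\ge i$. It depends only on $v_1,\dots,v_i$. Relative to its unconditioned version, link $j$ has density
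\[
1-\one[a=v_j(p),\ a'\ne v_{j+1}(p')]\,\chi_{v_j}(g).
\]
The $q^k$ functions $\chi_v$ are distinct characters. By Parseval's identity, for every $h$ with values in $[0,1]$ and every fixed $(p,a,p',a')$, we have $\E_{v_j}|\E_g\,h\chi_{v_j}|\le q^{-k/2}$. So Lemma~\ref{lem:sim} applies with $\tau=q^{-k/2}$.

Suppose a protocol with $R<r$ rounds achieves error $1/N_0$ with probability $3/4$. Under $\Pi_v$ its output is independent of $v_r$. Lemma~\ref{lem:chain} then gives $3/4\le1/4+nRe^\e q^{-k/2}$, and hence $ne^\e\ge q^{k/2-2}$.

It remains to choose the parameters. Let $t$ be least with $2^{t-1}-2>2CtK$. Then $t=O(\log K)$ and $k=O(K\log K)$. Choose a prime $q$ between $\frac12N^{1/(Ct)}$ and $N^{1/(Ct)}$. We get $N_0\le N\le q^{2Ct}$, and so $q^{k/2-2}>N^K$. If $c$ is small enough, the bound on $K$ ensures $2^k\le q^t$. For large $N$ we also have $q\ge40kt$ and $r\ge\sqrt q\ge N^{c/\log K}$. Padding to dimension $N$ proves the first statement.

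For the second, note that $w^*$ has hinge loss $0$, while each misclassified example has loss at least $1/N$. So accuracy $N^{-2}$ implies error at most $1/N$.
\end{proof}

\appendix

\section{Matching Upper Bounds for One Round}\label{app:upper}

Like \cite{WGSX20}, we replace the loss by a polynomial. We estimate each monomial from a single private bit, so the cost per unit of degree is a constant factor that depends on neither $d$ nor $\e$.

\begin{lemma}\label{lem:est}
Let $p_y(t)=\sum_{j\le k}c_j(y)t^j$ with $|c_j(y)|\le\Lambda$, and let $\mathcal N\subset\BB$ be finite. A one-round $\e$-LDP protocol with $2^{O(k)}\lceil\Lambda/(\kappa\alpha)\rceil^2\log(2|\mathcal N|)$ users estimates $\E\,p_y(\ip wx)$ to within $\alpha$ for all $w\in\mathcal N$, with probability $3/4$.
\end{lemma}

\begin{proof}
For each user, publicly draw a uniform $j\in\{0,\dots,k\}$ and standard Gaussian vectors $g_1,\dots,g_j$. The user sends a sign $b$ with mean $\kappa\Lambda^{-1}c_j(y)\|x\|^j\prod_i\sign\ip{g_i}x$. For a standard Gaussian $g$,
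\[
\|x\|\,\E\big[\ip gw\sign\ip gx\big]=\sqrt{2/\pi}\,\ip wx .
\]
So $(k+1)\Lambda\kappa^{-1}(\pi/2)^{j/2}\,b\prod_i\ip{g_i}w$ is an unbiased estimate of $\E\,p_y(\ip wx)$. Its second moment is at most $(k+1)^2\Lambda^2\kappa^{-2}(\pi/2)^k$. Take the median of $O(\log(2|\mathcal N|))$ group means and apply a union bound.
\end{proof}

We use two standard facts. The ball $\BB$ has an $a$-net of size at most $(3/a)^d$ for $a\le1$. A polynomial of degree $k\ge1$ that is bounded by $M$ on $[-1,1]$ has coefficients at most $2^{O(k)}M$, as its Chebyshev expansion shows.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:glm}]
Subtracting $\varphi(0,y)$ does not affect excess loss, so assume $\varphi(0,y)=0$. By Jackson's theorem, each $\varphi(\cdot,y)$ is within $\alpha/8$ on $[-1,1]$ of a polynomial $p_y$ of degree $O(1/\alpha)$. This polynomial is bounded by $2$, so its coefficients are at most $2^{O(1/\alpha)}$. Apply Lemma~\ref{lem:est} with accuracy $\alpha/8$ on an $\alpha/4$-net, and output the minimizer of the estimates. Its excess loss is at most $\alpha/4+4\cdot\alpha/8\le\alpha$.
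\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:margin}]
As in \cite{KS08}, we use the growth of Chebyshev polynomials outside $[-1,1]$. Let
\[
p(t)=\left(\frac{T_k(1+\gamma-2t)}{T_k(1+\gamma)}\right)^2 .
\]
Then $p\ge0$ everywhere and $p\ge1$ on $t\le0$, so $\E\,p(y\ip wx)$ bounds the error of $w$. Since $T_k(1+\gamma)\ge\frac12(1+\sqrt{2\gamma})^k$, some $k=O(\log(1/\rho)/\sqrt\gamma)$ gives $p\le\rho/3$ on $[\gamma/2,1]$. On $[-1,1]$ we have $p\le T_k(4)^2\le64^k$, so the coefficients of $p$ are at most $2^{O(k)}$.

A $\gamma/2$-net contains a vector with $y\ip wx\ge\gamma/2$ almost surely. For that vector $\E\,p(y\ip wx)\le\rho/3$. Apply Lemma~\ref{lem:est} to $p_y(t)=p(yt)$ with accuracy $\rho/3$ on this net. The minimizer of the estimates has error at most $\rho$.
\end{proof}

\end{document}
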